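\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand\symm{\mathfrak{S}}
\newcommand\tab{\mathcal{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dom{\trianglerighteq}
\newcommand\ndom{\ntrianglerighteq}
\DeclareMathOperator{\sgn}{sgn}

\title{RSK bases from row insertion alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The `RSK bases' of Raghavan, Samuel, and Subrahmanyam for quotients of the
group ring of the symmetric group are obtained from the row insertion
algorithm and one unitriangular matrix. The argument works over every
commutative ring. It uses no Kazhdan-Lusztig theory, no characters, and no
semisimplicity. As a by-product, a question of Donkin is answered.
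\end{abstract}

\maketitle

\section{Introduction: the results and what goes into their proofs}
\label{s:intro}

\noindent
Raghavan, Samuel, and Subrahmanyam~\cite{rss} showed that certain quotients of
the group ring of the symmetric group have bases consisting of permutations,
singled out by their Robinson-Schensted-Knuth (RSK) shapes. One family of
quotients comes from invariant theory (\S\ref{ss:iinv}), and another from
tabloid representations (\S\ref{ss:itab}). We give a short, self-contained
proof of a statement that yields both results (\S\ref{ss:icommon}). The same
argument settles a question of Donkin (\S\ref{ss:idonkin}). In
\S\ref{ss:icomments} we say what is borrowed from earlier proofs and what is
saved.

Throughout, $k$ is a commutative ring with identity, and $\symm_n$ is the
symmetric group on $[n]:=\{1,\ldots,n\}$. Groups act on the right, and a
permutation~$w$ is identified with the sequence $1w,\ldots,nw$. The other
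basic notions are recalled in~\S\ref{s:basic}.

\subsection{The quotient from invariant theory}\label{ss:iinv}
Let $d$ be a positive integer. For $d<n$, let $J(n,d)$ be the two-sided ideal
of $k\symm_n$ generated by $\sum_{\tau\in\symm_{d+1}}\sgn(\tau)\tau$. For
$d\geq n$, let it be zero. This ideal describes the relations among the place
permutations of $(k^d)^{\otimes n}$~\cite{dp}, so one would like a basis for
the quotient.

\begin{theorem}[{\cite[Theorem~1]{rss}}]\label{t:inv}
For every~$k$, the permutations without a decreasing subsequence of length
$d+1$ form a $k$-basis of $k\symm_n/J(n,d)$.
\end{theorem}

\noindent
A direct proof is given in~\S\ref{s:inv}. The theorem is also a special case
of Theorem~\ref{t:main} below: see~\S\ref{ss:special}.

\subsection{The quotients from tabloid representations}\label{ss:itab}
For a partition $\lambda$ of~$n$, let $k\tab_\lambda$ be the permutation
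module on the tabloids of shape~$\lambda$. Let $G_\lambda$ be the set of
permutations whose RSK-shape dominates~$\lambda$.

\begin{theorem}[{\cite[Theorem~2 and \S5]{rss}}]\label{t:tab}
Suppose that $k$ is torsion-free as an abelian group. Then $G_\lambda$ is a
$k$-basis of $k\symm_n$ modulo the annihilator of~$k\tab_\lambda$.
\end{theorem}

\noindent
The cases treated in~\cite{rss} are the complex numbers, the integers, and
fields of characteristic~$0$. An example there shows that the conclusion can
fail in characteristic~$2$. The theorem is proved in~\S\ref{s:tab}.

\subsection{A statement behind both theorems}\label{ss:icommon}
Let $\gamma_j(\lambda):=\sum_r\min(\lambda_r,j)$ be the number of boxes in the
first $j$ columns of~$\lambda$. By a \emph{family} we mean a list
$D=(D_1,\ldots,D_j)$ of disjoint, possibly empty, subsets of~$[n]$. Set
\[
\symm_D:=\symm(D_1)\times\cdots\times\symm(D_j)\subseteq\symm_n,
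\qquad
y_D:=\sum_{\tau\in\symm_D}\sgn(\tau)\,\tau .
\]
Call $D$ \emph{$\lambda$-large} if $|D_1|+\cdots+|D_j|>\gamma_j(\lambda)$.
Let $J_\lambda$ be the two-sided ideal of $k\symm_n$ generated by the $y_D$
with $D$ $\lambda$-large.

\begin{theorem}\label{t:main}
For every~$k$ and every partition $\lambda$ of~$n$:
\begin{enumerate}
\item $G_\lambda$ is a $k$-basis of $k\symm_n/J_\lambda$;
\item $J_\lambda$ is the annihilator of $\bigoplus_{\nu\dom\lambda}k\tab_\nu$.
\end{enumerate}
\end{theorem}

\noindent
In different notation this is a result of Donkin~\cite[Proposition~2.8,
Corollary~2.10]{donkin}. Our proof is in~\S\ref{s:main}. It assumes two facts:
row insertion is reversible, and transposition reverses dominance.

\subsection{A question of Donkin}\label{ss:idonkin}
Call a set $\Lambda$ of partitions of~$n$ \emph{closed upwards} if
$\nu\dom\lambda\in\Lambda$ implies $\nu\in\Lambda$. Theorem~\ref{t:main}
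deals with those $\Lambda$ that have a least element. The following is asked
in~\cite[Remark~2.14]{donkin}:
\begin{quote}
Can the assumption of a least element be dropped?
\end{quote}
It can, as we show in~\S\ref{s:upset}:

\begin{theorem}\label{t:upset}
Let $k$ be arbitrary, $\Lambda$ closed upwards, and $J_\Lambda$ the
annihilator of $\bigoplus_{\nu\in\Lambda}k\tab_\nu$. The permutations with
RSK-shape in~$\Lambda$ form a $k$-basis of $k\symm_n/J_\Lambda$. The ideal
$J_\Lambda$ is generated by the column antisymmetrizers of the standard
tableaux with shape outside~$\Lambda$.
\end{theorem}

\noindent
The description of $J_\Lambda$ by generators is~\cite[Theorem~3.5]{donkin},
where it is obtained through polynomial representations of the general linear
group.

\subsection{Comments on the proofs and on earlier work}\label{ss:icomments}
The proofs in~\cite{rss} pass to the Hecke algebra. They rest on the
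description of the Kazhdan-Lusztig cells, and of the order among them, by RSK
and dominance~\cite{geck}. The remaining basis theorems of~\cite{rss} are
about Kazhdan-Lusztig elements themselves, and we do not consider them.

Over the complex numbers, Theorem~\ref{t:inv} goes back to Baik and
Rains~\cite[Theorem~8.2]{br}, who argue by straightening and triangularity.
Related elementary treatments are those of Bowman, Doty, and
Martin~\cite{bdm} and, over any ring, of Grinberg~\cite[\S2]{rook}.
Section~\ref{s:inv} is this known argument reduced to two paragraphs. For
Theorem~\ref{t:inv} taken in isolation we have no new idea, and claim only
brevity. That argument does not reach Theorem~\ref{t:tab}
(Remark~\ref{r:limit}), and our simplification concerns the general case.

The closest work on the general case, and the simplest treatment of it known
to us, is Donkin's~\cite{donkin}. Our \S\ref{ss:span} is his spanning
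argument. (For determinantal ideals, leading terms had been found from
Greene's theorem by Bruns and Conca~\cite{bc}.) His proof has three further
ingredients:
\begin{itemize}
\item Greene's theorem~\cite{greene}, which is quoted;
\item a computation of the rank of the ideal, from Young's rule and the
semisimplicity of $\mathbb{Q}\symm_n$;
\item the identification of the annihilator, first over Artinian rings by
counting composition lengths, and then in general by reduction to that case.
\end{itemize}
Of Greene's theorem we need only one inequality. We read it off from a single
bump (Lemma~\ref{l:chains}), using Greene's device of exchanging the tails of
two subsequences. The reverse inequality then comes for free
(\S\ref{ss:special}).

The other two ingredients are replaced together by Lemma~\ref{l:matrix}. It
uses the two RSK tableaux of a permutation to select one matrix entry of a
tabloid representation, and shows these entries to be independent. The
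unitriangular matrix that appears is the pairing between the two Murphy
bases~\cite{murphy}; see also~\cite[\S6.8]{sga}. Our observation is that its
triangularity suffices, without any of the cellular theory. It gives linear
independence and the annihilator in one step, over every ring
(\S\ref{ss:end}).

\section{Some basic notions and two observations}\label{s:basic}

\subsection{Dominance}\label{ss:dom}
For partitions $\mu$ and $\lambda$ of~$n$, we write $\mu\dom\lambda$ if
$\mu_1+\cdots+\mu_r\geq\lambda_1+\cdots+\lambda_r$ for all~$r$. Transposition
reverses this order~\cite[I.(1.11)]{mac}, which means that
\begin{equation}\label{e:dom}
\mu\dom\lambda\quad\Longleftrightarrow\quad
\gamma_j(\mu)\leq\gamma_j(\lambda)\ \text{ for all } j\geq1 .
\end{equation}

\subsection{Words and tabloids}\label{ss:words}
A \emph{word} is a sequence $u=(u_1,\ldots,u_n)$ of letters from~$[n]$. Its
\emph{content} is $\nu=(\nu_1,\ldots,\nu_n)$, where $\nu_r$ is the number of
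occurrences of the letter~$r$. Let $\tab_\nu$ be the set of words of
content~$\nu$. Permutations act on words by $(u\sigma)_{i\sigma}=u_i$. When
$\nu$ is a partition (padded with zeros), $\tab_\nu$ is the set of tabloids of
shape~$\nu$: the letter $u_i$ names the row that contains~$i$. The word
obtained in this way from a tableau~$P$ is denoted~$\{P\}$. A standard tableau
is determined by its word.

On the free $k$-module spanned by all words, let $\langle\ ,\ \rangle$ be the
bilinear form for which the words are orthonormal. The adjoint of~$\sigma$
is~$\sigma^{-1}$, so every $y_D$ is self-adjoint.

Words are ordered lexicographically, and so are permutations.

\subsection{Row insertion}\label{ss:rsk}
A letter $x$ is inserted into an increasing row as follows. If it exceeds all
the entries, it is appended. Otherwise it takes the place of the least entry
$b>x$, and $b$ is \emph{bumped}, that is, inserted into the row below.
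Inserting $1w,\ldots,nw$ in turn, each into the top row, builds a standard
tableau~$P(w)$. A second standard tableau~$Q(w)$ records the order in which
the boxes appear. Their common shape is the \emph{RSK-shape} of~$w$. The steps
can be undone, so $w$ is determined by the pair $(P(w),Q(w))$:
see~\cite[\S4.1]{fulton}. (In~\cite{rss} the two tableaux are interchanged,
which does not affect the shape.)

\subsection{Two observations on antisymmetrizers}\label{ss:obs}
We have $\sigma^{-1}y_D\sigma=y_{D\sigma}$. Hence $J_\lambda$ is spanned by
the elements $y_D\sigma$ with $D$ $\lambda$-large. Likewise $J(n,d)$ is
spanned by the $y_D\sigma$ with $D$ a single set of $d+1$ elements.

\begin{lemma}\label{l:obs}
Let $D$ be a family.
\begin{enumerate}
\item If a permutation $w$ decreases on each member of~$D$, then $\tau w<w$
for all $\tau\neq1$ in~$\symm_D$. If it increases on each member, then
$\tau w>w$ for all such~$\tau$.
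\item If $u$ is a word of content~$\nu$ and $uy_D\neq0$, then $u$ repeats no
letter on any member of~$D$. Consequently, any $j$ members of~$D$ together
have at most $\gamma_j(\nu)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i$ be the least point moved by~$\tau$. Then $i\tau>i$, and these two
points lie in the same member of~$D$. The sequences $\tau w$ and $w$ first
differ at place~$i$, where their entries are $(i\tau)w$ and~$iw$.

(2) Suppose that $u_a=u_b$ for distinct $a$, $b$ in one member. The
transposition $t=(a\,b)$ fixes~$u$, and $y_D$ is $1-t$ times the sum of the
even elements of~$\symm_D$. So $uy_D=0$. For the consequence, note that on the
union of $j$ members the letter~$r$ occurs at most $\min(\nu_r,j)$ times.
\end{proof}

\section{Proof of Theorem~\ref{t:inv}}\label{s:inv}

\noindent
Call a permutation \emph{good} if it has no decreasing subsequence of
length~$d+1$.

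\subsection{The good permutations span}
If $w$ is not good, it decreases on some set $D$ of $d+1$ places. By
Lemma~\ref{l:obs}\,(1), the element $y_Dw$ of $J(n,d)$ is $w$ plus a
combination of smaller permutations. By induction on the lexicographic order,
the good permutations span $k\symm_n/J(n,d)$.

\subsection{They are independent}
Let $\xi=\sum a_\sigma\sigma$ be a non-zero combination of good permutations,
and let $w$ be the greatest permutation with $a_w\neq0$. Let $u_i$ be the
length of the longest decreasing subsequence of~$w$ that ends at place~$i$.
The word~$u$ has at most $d$ different letters, so $uJ(n,d)=0$ by
Lemma~\ref{l:obs}\,(2). If $i<i'$ and $iw>i'w$, then $u_{i'}>u_i$. Thus $w$
increases on each level set of~$u$. Now $u\sigma=uw$ means that
$\sigma=\tau w$ with $\tau$ preserving these level sets, and then
$\sigma\geq w$ by Lemma~\ref{l:obs}\,(1). The coefficient of $uw$ in $u\xi$ is
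therefore~$a_w$. So $u\xi\neq0$, and $\xi\notin J(n,d)$.\qed

\begin{remark}\label{r:limit}
To prove Theorem~\ref{t:tab} in this way, one would have to split each
$w\in G_\lambda$ into increasing subsequences whose lengths form a partition
dominating~$\lambda$. This is not always possible. The permutation $236145$
has RSK-shape $(4,2)$, but its only increasing subsequence of length at
least~$4$ is $2345$, which leaves~$61$ (compare
\cite[Examples~2.3 and~2.15]{donkin}).
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Decreasing subsequences from row insertion}\label{ss:chains}

\begin{lemma}\label{l:chains}
If $w$ has RSK-shape~$\mu$, then for every~$j$ it has $j$ disjoint, possibly
empty, decreasing subsequences of total length~$\gamma_j(\mu)$.
\end{lemma}

\begin{proof}
Record each stage of the insertion algorithm as a sequence, as follows. List
the rows from the bottom one to the top one. Put the letter being inserted
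just after the row that it is about to enter. End with the letters of~$w$ not
yet used.

The first of these sequences is~$w$. In the last, the first $j$ columns
of~$P(w)$, read upwards, are decreasing subsequences of total
length~$\gamma_j(\mu)$. The sequence changes only at a bump, which rewrites a
segment thus:
\[
a_1\cdots a_p\;b\;c_1\cdots c_q\;x\ \longrightarrow\
b\;a_1\cdots a_p\;x\;c_1\cdots c_q ,
\]
where $a_1<\cdots<a_p<x<b<c_1<\cdots<c_q$. So it is enough to turn $j$
disjoint decreasing subsequences of the new sequence into $j$ such
subsequences of the old one, with the same total length.

The only pairs that decrease in the new sequence but not in the old are the
pairs $b\,a_i$. Hence nothing needs to be done unless one of the subsequences
contains $b$ and some~$a_i$. The letters after~$b$ in the new segment
increase, so a decreasing subsequence contains at most one of them. The
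subsequence in question is therefore $\alpha\,b\,a_i\,\beta$, with $\alpha$
before the segment and $\beta$ after it.

If $x$ lies in none of the $j$ subsequences, use $\alpha\,b\,x\,\beta$
instead. Otherwise $x$ lies in a second subsequence $\alpha'x\,\beta'$, with
$\alpha'$ before the segment and $\beta'$ after it. In that case replace the
two subsequences by
\[
\alpha\,b\,x\,\beta'\qquad\text{and}\qquad\alpha'\,a_i\,\beta .
\]
Since $a_i<x<b$, the replacements are in both cases decreasing subsequences of
the old sequence.
\end{proof}

\subsection{The set $G_\lambda$ spans}\label{ss:span}
Let $w\notin G_\lambda$ have RSK-shape~$\mu$. By~\eqref{e:dom}, we have
$\gamma_j(\mu)>\gamma_j(\lambda)$ for some~$j$. By Lemma~\ref{l:chains}, there
is then a $\lambda$-large family~$D$ on each member of which $w$ decreases. By
Lemma~\ref{l:obs}\,(1), the element $y_Dw$ of~$J_\lambda$ is $w$ plus a
combination of smaller permutations. Induction gives:
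\begin{quote}
Modulo $J_\lambda$, every permutation~$\sigma$ is a linear combination of
elements of~$G_\lambda$ that are $\leq\sigma$.
\end{quote}

\subsection{A unitriangular matrix}\label{ss:matrix}
For a standard tableau~$P$, let $y_P$ be its column antisymmetrizer, that is,
$y_D$ for $D$ the family of its columns. Given a permutation~$w$, write
$P=P(w)$ and $Q=Q(w)$. Let $\pi_w$ be the permutation that sends each entry
of~$P$ to the entry of~$Q$ in the same box. Define an element $e_w$ of
$k\symm_n$, and a linear form $f_w$ on $k\symm_n$, by
\[
e_w:=y_P\,\pi_w=\pi_w\,y_Q,\qquad
f_w(\xi):=\langle\{P\}\xi,\{Q\}\rangle .
\]

\begin{lemma}\label{l:matrix}
For a suitable ordering of\/~$\symm_n$, the matrix
$(f_w(e_v))_{w,v\in\symm_n}$ is unitriangular. So, therefore, is each of its
principal submatrices.
\end{lemma}

\begin{proof}
We claim that, for a word~$u$ and a standard tableau~$S$,
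\begin{equation}\label{e:lex}
uy_S\neq0\quad\Longrightarrow\quad u\geq\{S\}.
\end{equation}
Let $i$ be the first place at which $u$ and $\{S\}$ differ, and let $r$ be the
row of~$S$ that contains~$i$. The entries above~$i$ in its column are less
than~$i$, so $u$ has the letters $1,\ldots,r-1$ at those places. By
Lemma~\ref{l:obs}\,(2), $u_i$ is none of these letters. It is not~$r$ either.
Hence $u_i>r$, which proves the claim.

Now let $w$ and $v$ have tableaux $(P,Q)$ and $(S,T)$ respectively. Then
\[
f_w(e_v)=\langle\{P\}y_S\,\pi_v,\{Q\}\rangle
=\langle\{P\}\pi_v,\{Q\}y_T\rangle .
\]
By~\eqref{e:lex}, this vanishes unless $\{P\}\geq\{S\}$ and $\{Q\}\geq\{T\}$.
For $v=w$ it equals $\langle\{Q\},\{Q\}y_Q\rangle$. This is~$1$, since only
the identity preserves both the rows and the columns of~$Q$. Finally, $w$ is
determined by the pair $(\{P\},\{Q\})$, so we may order $\symm_n$
lexicographically by these pairs.
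\end{proof}

\subsection{End of the proof}\label{ss:end}
By Lemma~\ref{l:obs}\,(2) and~\eqref{e:dom}, the ideal $J_\lambda$ annihilates
$k\tab_\nu$ for every $\nu\dom\lambda$. For $w\in G_\lambda$, the form $f_w$
is a matrix entry of one of these representations, so it vanishes
on~$J_\lambda$. We thus have linear maps
\[
k^{G_\lambda}\longrightarrow k\symm_n/J_\lambda\longrightarrow k^{G_\lambda}.
\]
The first sends the standard basis to the classes of the elements
of~$G_\lambda$, and the second is $\xi\mapsto(f_w(\xi))_{w\in G_\lambda}$. The
first is onto by~\S\ref{ss:span}. The second is onto by Lemma~\ref{l:matrix}.

A surjection between free $k$-modules of the same finite rank is bijective,
because its matrix has a one-sided inverse and hence a unit determinant. So
the composite is bijective, and therefore both maps are.

The bijectivity of the first map is assertion~(1). If $\xi$ annihilates all
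the $k\tab_\nu$ with $\nu\dom\lambda$, then $f_w(\xi)=0$ for all
$w\in G_\lambda$. So $\xi\in J_\lambda$, by the injectivity of the second map.
This proves assertion~(2).\qed

\subsection{Theorem~\ref{t:inv} as a special case}\label{ss:special}
Observe first that Lemma~\ref{l:chains} is sharp. Suppose that a permutation
$w$ of RSK-shape~$\mu$ decreased on each member of a $\mu$-large family. Then
\S\ref{ss:span} would express~$w$, modulo~$J_\mu$, through smaller elements
of~$G_\mu$, contrary to Theorem~\ref{t:main}. We thus recover Greene's theorem
for decreasing subsequences. The case $j=1$ is Schensted's
theorem~\cite{schensted}: the longest decreasing subsequence of~$w$ has
length~$\gamma_1(\mu)$.

Now let $\lambda$ be the partition with $\gamma_j(\lambda)=\min(jd,n)$ for
all~$j$. By~\eqref{e:dom}, we have $\mu\dom\lambda$ exactly when
$\gamma_1(\mu)\leq d$. So $G_\lambda$ is the set of permutations in
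Theorem~\ref{t:inv}. A single set of $d+1$ elements is $\lambda$-large.
Conversely, some member of any $\lambda$-large family~$D$ contains a set~$E$
of $d+1$ elements, and $y_D$ is a multiple of~$y_E$. Hence
$J_\lambda=J(n,d)$.

\section{Proof of Theorem~\ref{t:tab}}\label{s:tab}

\noindent
We need only pass from $\bigoplus_{\nu\dom\lambda}k\tab_\nu$ to its summand
$k\tab_\lambda$. The lemma that allows this is well known. Its proof is the
usual computation with raising and lowering operators
(compare~\cite{proctor}).

\begin{lemma}\label{l:embed}
If $\nu\dom\lambda$, then $\Z\tab_\nu$ embeds in $\Z\tab_\lambda$ as an
$\symm_n$-module.
\end{lemma}

\begin{proof}
We allow $\nu$ to be any content whose partial sums are at least those
of~$\lambda$, and use induction on $\sum_r|\nu_r-\lambda_r|$. Suppose that
$\nu\neq\lambda$. Let $a$ be the first index with $\nu_a>\lambda_a$, and $b$
the first with $\nu_b<\lambda_b$. Then $a<b$, so
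$\nu_a>\lambda_a\geq\lambda_b>\nu_b$. Decrease $\nu_a$ by one and increase
$\nu_b$ by one. The resulting content~$\tilde\nu$ is closer to~$\lambda$, and
its partial sums are still at least those of~$\lambda$. So it suffices to
embed $\Z\tab_\nu$ in~$\Z\tab_{\tilde\nu}$.

Let $F$ send a word to the sum of the words obtained from it by changing one
letter $a$ into~$b$. Its adjoint~$E$ does the same with $a$ and $b$
interchanged. The map~$F$ commutes with~$\symm_n$ and takes $\Z\tab_\nu$
into~$\Z\tab_{\tilde\nu}$. For $u\in\tab_\nu$, the terms of $uFE-uEF$ in which
two different places are changed cancel, leaving $(\nu_a-\nu_b)u$. Hence, for
$0\neq m\in\Z\tab_\nu$,
\[
\langle mF,mF\rangle=\langle mE,mE\rangle+(\nu_a-\nu_b)\langle m,m\rangle>0 .
\]
So $F$ is injective on~$\Z\tab_\nu$.
\end{proof}

A torsion-free $k$ is flat over~$\Z$, so $k\tab_\nu$ embeds in $k\tab_\lambda$
for every $\nu\dom\lambda$. By Theorem~\ref{t:main}\,(2), the annihilator of
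$k\tab_\lambda$ is therefore~$J_\lambda$. Theorem~\ref{t:main}\,(1) finishes
the proof.\qed

\section{Proof of Theorem~\ref{t:upset}}\label{s:upset}

\noindent
Let $G_\Lambda$ be the set of permutations with RSK-shape in~$\Lambda$.

\subsection{The annihilator}\label{ss:ann}
By Lemma~\ref{l:matrix}, the map $\xi\mapsto(f_w(\xi))_{w\in\symm_n}$ takes
the $e_v$ to a basis of~$k^{\symm_n}$. It is a surjection between free modules
of the same rank, and so is bijective. Hence the $e_v$ form a basis
of~$k\symm_n$.

Let $P$ be a standard tableau of shape $\mu\notin\Lambda$, and let
$\nu\in\Lambda$. Then $\mu\ndom\nu$, so $\gamma_j(\mu)>\gamma_j(\nu)$ for
some~$j$. By Lemma~\ref{l:obs}\,(2), $y_P$ annihilates~$k\tab_\nu$. Thus
$y_P\in J_\Lambda$, and so $e_v\in J_\Lambda$ for all $v\notin G_\Lambda$.

On the other hand, the $f_w$ with $w\in G_\Lambda$ vanish on~$J_\Lambda$. By
Lemma~\ref{l:matrix}, no non-zero combination of the $e_v$ with
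$v\in G_\Lambda$ then lies in~$J_\Lambda$. It follows that the $e_v$ with
$v\notin G_\Lambda$ form a basis of~$J_\Lambda$. This proves the assertion
about generators. It also shows that $k\symm_n/J_\Lambda$ is free of
rank~$|G_\Lambda|$.

\subsection{The basis}
Let $w\in G_\Lambda$ have RSK-shape~$\lambda$. Let $g_w(\xi)$ be the
coefficient of~$w$ when $\xi$ is expanded, modulo~$J_\lambda$, in the
basis~$G_\lambda$. Since $\Lambda$ is closed upwards,
Theorem~\ref{t:main}\,(2) gives $J_\Lambda\subseteq J_\lambda$. So $g_w$
vanishes on~$J_\Lambda$. We have $g_w(w)=1$, and $g_w(\sigma)=0$ for
$\sigma<w$ by~\S\ref{ss:span}. The map
\[
k\symm_n/J_\Lambda\longrightarrow k^{G_\Lambda},\qquad
\xi\mapsto(g_w(\xi))_{w\in G_\Lambda},
\]
therefore takes $G_\Lambda$ to a basis. By~\S\ref{ss:ann}, it is a surjection
between free modules of the same rank, and so is bijective. Hence $G_\Lambda$
is a basis of $k\symm_n/J_\Lambda$.\qed

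\end{document}
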